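\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\cE}{\boldsymbol{\mathcal E}}
\newcommand{\cB}{\boldsymbol{\mathcal B}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\sloppy
\title{\Large Equivalent classifications of solutions of the Klein-Gordon equation with an electromagnetic field without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a constant electric field the nonstationary, light-front and stationary sets of solutions of the Klein-Gordon equation are known to give the same in- and out-states. We extend this equivalence to fields which depend on all four coordinates, have no symmetry and need not decay or settle down at infinity. We require that one electric component keep its sign and dominate the transverse magnetic field, that the magnetic field be weak on the critical scale, and that the field vary slowly over a Compton length. The electric field may be overcritical.

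We prove that the evolution is bounded uniformly in time and that complete in- and out-sets exist. If the electric component is bounded away from zero, the frequency sign of a solution is given by the side on which its charge arrives or leaves, and the three classifications agree. The in- and out-vacua are also insensitive to switching: within this class, a change of the field more than a time $T$ away alters their local two-point functions by $O(1/T)$.
\end{abstract}

\section{Introduction and statement of the problem}

When a field creates pairs and is never switched off, it is not obvious which solutions describe incoming and outgoing particles. The answer in [1] differs from that in [2,3]. For a constant electric field Nikishov [4], continuing [5], compared the nonstationary sets (quantum number $p_v=p^0v-p_3$), the light-front set ($p^-=p^0-p_3$) and the stationary sets ($p_s=p^0-sp_3$). He connected them by unitary transformations and concluded that they carry one classification. This argument needs conserved quantum numbers and explicit solutions, and an arbitrarily small perturbation of the field can destroy both. We show that the conclusion survives.

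Uniform boundedness of the evolution was proved by Veseli\'c [6] for the constant field and by Kawamoto [7] for a class of spatially homogeneous fields. These are the results closest to ours. Static steps are treated in [8,9], and suddenly switched steps for fermions in [10]. The general constructions of in- and out-states in [11,12] need a background which becomes stationary and has positive energy. The Lorentz invariance of the constant-field vacuum is discussed in [13], and particular solvable regularizations of that field are compared in [14,15]. None of these works covers a field without symmetry that goes on creating pairs forever. In such a field even the absence of exponentially growing solutions has to be proved.

Classical mechanics suggests what should replace a conserved number. We put $m=1$ and include the charge in $\bE$, $\bB$ and $\mathbf A$. Let $p$ be the kinetic momentum, $\omega=(1+p^2)^{1/2}$ and $\bu=p/\omega$. For $\sigma=p_3-v_0\omega$ with a constant $v_0>0$, the equation of motion gives
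$$
\frac{d\sigma}{dt}=E_3+(\bu\times\bB)_3-v_0\bE\cdot\bu\ \ge\ E_3-|\bB_\perp|-v_0|\bE|. \eqno(1)
$$
If the right-hand side stays above a positive constant, the particle crosses the region of small $\sigma$ only once and leaves towards $x_3=+\infty$. We shall construct a monotone quantity of this kind for the wave equation.

All our definitions are gauge covariant, so we take $A^0=0$. Then
$$
\ddot\psi+H\psi=0,\qquad H=\Pi^2+1,\qquad \Pi=-i\nabla-\mathbf A,\qquad \bE=-\dot{\mathbf A}. \eqno(2)
$$
We write $\Psi=(\psi,\dot\psi)$, and $\la\cdot,\cdot\ra$, $\|\cdot\|$ refer to $L^2(\mathbb R^3)$. The current and the conserved charge form are
$$
j^0=2\re(\psi^*i\dot\psi),\quad \mathbf j=2\re(\psi^*\Pi\psi),\quad
Q(\Phi,\Psi)=i\la\varphi,\dot\psi\ra-i\la\dot\varphi,\psi\ra. \eqno(3)
$$

Fix $v_0,\kappa\in(0,1)$ and positive constants $K_0,K_1,\dots$, and put $F=(\bE,\bB,\dot\bE)$. We call a smooth field \emph{admissible} if everywhere
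$$
0<E_3\le K_0,\qquad v_0|\bE|+|\bB_\perp|\le(1-\kappa)E_3,\qquad |F|\le K_0E_3, \eqno(4)
$$
$$
|\bB|\le\varepsilon,\qquad |\nabla^nF|\le\varepsilon K_nE_3\quad(n\ge1). \eqno(5)
$$
Here $\nabla$ is the spatial gradient, and $\varepsilon>0$ is a sufficiently small number depending only on $v_0,\kappa,K_n$.

A constant electric field $E$ of any strength is admissible, for suitable $K_0$. It remains so if we add any source-free radiation of sufficiently low frequency whose electric and magnetic fields do not exceed $\min(E/4,\varepsilon)$, for example everlasting standing waves. Wide Sauter steps and pulses are admissible too. We call a field \emph{longitudinal} if its only component is $E_3(t,x_3)$.

To a function $f(p)$ we assign the operator $\Op(f)$ with kernel
$$
U(x,x')\check f(x-x'),\quad U(x,x')=\exp\Big(i\int_{x'}^x\mathbf A\cdot d\mathbf l\Big),\quad
\check f(y)=\int\frac{d^3p}{(2\pi)^3}e^{ipy}f(p), \eqno(6)
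$$
where the path is straight. One has $\Op(p)=\Pi$ and $\Op(\omega^2)=H$. The kinetic energy is $\Omega=\Op(\omega)$. It is positive and invertible (Section 2), and for $\bB=0$ it equals $\sqrt H$. The instantaneous frequency sign and the corresponding norm are
$$
J(t)\Psi=(i\Omega^{-1}\dot\psi,\,-i\Omega\psi),\quad
\|\Psi\|_t^2=Q(\Psi,J(t)\Psi)=\la\psi,\Omega\psi\ra+\la\dot\psi,\Omega^{-1}\dot\psi\ra. \eqno(7)
$$
Thus $J(t)\Psi=\pm\Psi$ means $i\dot\psi=\pm\Omega\psi$ at time $t$. By a \emph{regular} solution we mean a smooth one with compact support at each time. Let $\cH$ be the completion of the space of regular solutions in the norm $\|\cdot\|_0$. We prove three statements, in which $C$ depends only on $v_0,\kappa,K_n$.

\medskip\noindent
{\bf I. Existence and completeness.} {\it In every admissible field
$$
C^{-1}\|\Psi\|_0\le\|\Psi\|_t\le C\|\Psi\|_0\qquad\text{for all }t. \eqno(8)
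$$
The operators $J(t)$ converge strongly on $\cH$ to $J^{\rm in}$ as $t\to-\infty$ and to $J^{\rm out}$ as $t\to+\infty$. Their eigenspaces give $Q$-orthogonal decompositions
$$
\cH=\cH_+^{\rm in}\oplus\cH_-^{\rm in}=\cH_+^{\rm out}\oplus\cH_-^{\rm out}, \eqno(9)
$$
and $\pm Q$ is equivalent to $\|\cdot\|_0^2$ on the subspaces with index $\pm$.}

\medskip
For the components $\Psi_\pm$ in either decomposition we put $n_\pm=\pm Q(\Psi_\pm,\Psi_\pm)$. The four numbers $n_\pm^{\rm in}$, $n_\pm^{\rm out}$ determine the classification. For example, $\Psi\in\cH_+^{\rm in}$ if and only if $n_-^{\rm in}=0$.

\medskip\noindent
{\bf II. Equivalence.} {\it Suppose also that $\inf E_3>0$. Let $\theta(\xi)$ be smooth, equal to $0$ for $\xi\le-v_0/2$ and to $1$ for $\xi\ge v_0/2$. Then
$$
n_+=\lim\int\theta(x_3/|t|)\,j^0\,d^3x,\qquad n_-=-\lim\int[1-\theta(x_3/|t|)]\,j^0\,d^3x, \eqno(10)
$$
with $t\to-\infty$ for the in- and $t\to+\infty$ for the out-numbers. The subspaces (9) are the same in all Lorentz frames in which these assumptions hold.}

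\medskip
In Section 4 we also deduce the stationary and light-front labelling rules.

\medskip\noindent
{\bf III. Independence of switching.} {\it Let two admissible fields coincide for $-T\le t\le0$, $|x|\le R+|t|$, and let $E_3\ge E_*>0$ there. Take the same smooth data at $t=0$, supported in $|x|<R$. Then the in-numbers in the two fields satisfy
$$
|n_\pm^{\rm in}-\tilde n_\pm^{\rm in}|\le\frac{C\|\Psi\|_*^2}{E_*T},\qquad
\|\Psi\|_*^2=\big[\la\psi,\Op(\omega^3)\psi\ra+\la\dot\psi,\Omega\dot\psi\ra\big]_{t=0}. \eqno(11)
$$
The same holds for the out-numbers with $0\le t\le T$.}

\medskip
The method adapts known tools. Obtaining limits from a monotone observable is the positive commutator method of Putnam and Kato [16], and the growth of the momentum is the basic mechanism of Stark scattering [17]. The quantization (6) and its composition law come from the magnetic pseudodifferential calculus [18]. We need a version with anisotropic weights and with errors proportional to the local field, so we derive it first.

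\section{Gauge-covariant operators}

Below, constants $C$ do not depend on $t$, on $\varepsilon$ or on the particular field, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We put
$$
h=(1+\sigma^2)^{-1/2},\quad \mu=h^{-1}-\sigma,\quad \rho=E_3^{1/2},\quad \cE=\bE/E_3,\quad \cB=\bB/E_3, \eqno(12)
$$
and note that $1/\omega\le3h$.

We write $f\in S(w)$ if, for some $\delta>0$, the function $f$ continues analytically to each complex ball $|q|<\delta/h(p)$ around a real $p$ and satisfies $|f(p+q)|\le Cw(p)$ there. Then $\nabla f\in S(hw)$ by Cauchy's inequality. A positive function $w$ is a \emph{weight} if $w\in S(w)$ and $w(p+q)\le C(1+|q|)^nw(p)$ for real $q$ and some $n$. Sums and products of weights are weights. So are real powers, because $w(p+q)/w(p)$ is close to $1$ when $\delta$ is small. Since $|\sigma(p+q)-\sigma(p)|\le C|q|$ in these balls, $\omega$, $h$ and $\mu=\exp(-\operatorname{arsinh}\sigma)$ are weights.

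Choose a real $\chi\in C_0^\infty(\mathbb R^3)$ whose translates $\chi_j$, $j\in\mathbb Z^3$, satisfy $\sum\chi_j^2=1$. We use the gauge-invariant norms
$$
\|\psi\|_w^2=\sum_j\|w(-i\nabla)\,\chi_jU(j,\cdot)\psi\|^2. \eqno(13)
$$
They increase with $w$, reduce to $\|\psi\|$ for $w=1$, and satisfy $|\la\varphi,\psi\ra|\le\|\varphi\|_{1/w}\|\psi\|_w$.

Call $r(x,y,x')$ an \emph{amplitude} if all its derivatives obey $|\partial^\alpha r|\le C_\alpha(1+d)^{n_\alpha}e^{C\varepsilon d}$, where $d=|x-y|+|y-x'|$. By (5), $\rho(x)/\rho(x')$ is an amplitude. For $f_i\in S(w_i)$ let $\cT(r;f_1,f_2)$ be the operator with kernel
$$
U(x,x')\int r(x,y,x')\check f_1(x-y)\check f_2(y-x')\,d^3y. \eqno(14)
$$
Then for small $\varepsilon$ and every weight $w$
$$
\|\cT(r;f_1,f_2)\psi\|_w\le C\|\psi\|_{ww_1w_2}. \eqno(15)
$$

To prove this we insert the partition of unity at $x$, $y$ and $x'$. The block with indices $j,l,k$ takes $\chi_kU(k,\cdot)\psi$ to a contribution to $\chi_jU(j,\cdot)\cT\psi$. Its kernel is $\int a\check f_1(x-y)\check f_2(y-x')d^3y$ with
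$$
a=\chi_j(x)\chi_l^2(y)\chi_k(x')\,r\,U(j,x)U(x,x')U(x',k).
$$
Apart from the constant $U(j,k)$, the last three factors give the phase of the magnetic flux through a quadrangle. Their derivatives therefore grow at most as powers of $|j-k|$. A shift of the contour gives $\check f_1(y)=e^{-\eta y}\check f_{1\eta}(y)$, where $f_{1\eta}(p)=f_1(p+i\eta)$. We take $\eta$ of length $\delta/2$ along $j-l$, treat $f_2$ in the same way with $\eta'$ along $l-k$, and include both exponentials in $a$.

If $\varepsilon$ is small compared with $\delta$, the new $a$ and each of its derivatives are bounded by $Ce^{-\delta(|j-l|+|l-k|)/4}$, and its support has a fixed size. Its Fourier expansion represents the block as a superposition of the operators
$$
e^{iq_1x}f_{1\eta}(-i\nabla)\,e^{iq_2x}f_{2\eta'}(-i\nabla)\,e^{iq_3x},
$$
with coefficients decreasing faster than any power of $q_i$. The norms of these operators between the weighted spaces grow at most as powers of $q_i$. So the block has norm at most $Ce^{-\delta(|j-l|+|l-k|)/4}$, and Young's inequality gives (15). If the bound on $r$ has no exponential factor, no smallness of $\varepsilon$ is needed.

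For operators, $O(w)$ will denote a finite sum of products of operators (14), such that in each product the weights multiply to at most $Cw$. This class is preserved by taking adjoints and by conjugation with $\rho$.

Suppose that $\nabla r$ is $\varepsilon$ times an amplitude. Taylor's formula gives $r=r(x,x,x)+\varepsilon(x-y)\cdot r_1+\varepsilon(y-x')\cdot r_2$ with amplitudes $r_1,r_2$. Multiplication of $\check f(y)$ by $y$ replaces $f$ by $i\nabla f$. Hence
$$
\cT(r;f_1,f_2)=r(x,x,x)\Op(f_1f_2)+\varepsilon O(hw_1w_2). \eqno(16)
$$

Call a function of $x$ \emph{slow} if it is bounded and each of its derivatives is bounded by a constant times $\varepsilon$. Examples are $\bE$, $\cE$, $\cB$ and $\dot\bE/E_3$. We say that an operator has the \emph{symbol} $\sum a_i(x)f_i(p)$ \emph{of order} $w$ if it equals $\sum a_i\Op(f_i)+\varepsilon O(hw)$ with slow $a_i$ and $f_i\in S(w)$. By Stokes' theorem
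$$
U(x,y)U(y,x')=U(x,x')e^{i\phi},\qquad \phi=-\tfrac12\bar\bB\cdot[(x-y)\times(y-x')],
$$
where $\bar\bB$ is the mean field on the triangle. By (5), $\phi$ is $\varepsilon$ times an amplitude of polynomial growth. We apply (16) to $r=a(y)e^{i\phi}$ and to $r=\rho(x)/\rho(x')$. It follows that symbols and orders multiply when operators are multiplied, that the adjoint has the complex conjugate symbol, and that conjugation with $\rho$ does not change the symbol.

Two more formulas exhibit the factor $E_3$. If $\nabla f_i\in S(w_i)$, then
$$
\partial_t\Op(f_1)=\rho\big[\cE\cdot\Op(\nabla f_1)+\varepsilon O(hw_1)\big]\rho, \eqno(17)
$$
$$
\Op(f_1)\Op(f_2)-\Op(f_1f_2)=\rho\big[\tfrac i2\cB\cdot\Op(\nabla f_1\times\nabla f_2)+\varepsilon O(hw_1w_2)\big]\rho. \eqno(18)
$$
For (17) we use $\partial_tU=-i(x-x')\cdot\bar\bE\,U$, where $\bar\bE$ is the mean field on the segment. For (18) we use $e^{i\phi}-1=i\phi\int_0^1e^{i\tau\phi}d\tau$. The coordinate differences turn $f_i$ into their gradients. Then (16) applies to the amplitudes $\bar\bE/[\rho(x)\rho(x')]$ and $\bar\bB\int_0^1e^{i\tau\phi}d\tau/[\rho(x)\rho(x')]$.

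Finally, $\Op(w)\Op(1/w)$ and $\Op(1/w)\Op(w)$ equal $1+\varepsilon O(1)$, and $\Op(w)^2=\Op(w^2)+\varepsilon O(w^2)$. For small $\varepsilon$ this gives
$$
\|\Op(w)\psi\|^2\asymp\la\psi,\Op(w^2)\psi\ra\asymp\|\psi\|_w^2. \eqno(19)
$$
It also shows that $\Omega$ is an isomorphism from the space with weight $\omega^{1/2}$ to that with weight $\omega^{-1/2}$. If $\mathbf f\in S(1)$ is a real vector and $G>\sup|\mathbf f|$, then for small $\varepsilon$
$$
\|\Op(\mathbf f)\psi\|\le G\|\psi\|. \eqno(20)
$$
Indeed, take $\sup|\mathbf f|<G'<G$ and $f_0=(G'^2-\mathbf f^2)^{1/2}\in S(1)$. Then $\Op(\mathbf f)^2+\Op(f_0)^2=G'^2+\varepsilon O(1)$. Smallness of $\varepsilon$ will be needed only for finitely many functions of $p$.

\section{Nonstationary classification}

For a weight $a$ we put
$$
N_a(\Psi)=\|\psi\|^2_{\sqrt{a\omega}}+\|\dot\psi\|^2_{\sqrt{a/\omega}}. \eqno(21)
$$
This is the integral of $a(p)$ against a positive measure, and $N_1\asymp\|\Psi\|_t^2$. With a large constant $M$ we introduce three decreasing functions of $\sigma$:
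$$
b_0=e^{M\operatorname{arccot}\sigma},\qquad b_1=b_0-1,\qquad b_2=(1+\mu^2)b_0. \eqno(22)
$$
Here $0<\operatorname{arccot}\sigma<\pi$. They are weights, and so are $-b_0'=-b_1'=Mh^2b_0$ and $-b_2'=Mh^2b_2+2h\mu^2b_0$. Moreover $b_0\asymp1$, $b_1\asymp\min(1,\mu)$, and
$$
-b_i'\ge Mh^2b_i,\qquad h\le b_1,\qquad b_1^2\le C|b_1'|b_2,\qquad b_2\le C\omega^2. \eqno(23)
$$

With another large constant $\Lambda$ let $\bg=\bu/(\omega^2+\Lambda^2)$. For $b=b_i$ or $b=1$ define
$$
\beta=\Op(b/\omega),\qquad \gamma=\tfrac12[\bE\cdot\Op(b\bg)+\Op(b\bg)\cdot\bE],
$$
$$
L_b=\re\la\psi,H\beta\psi\ra+\la\dot\psi,\beta\dot\psi\ra+\re\la\dot\psi,\gamma\psi\ra. \eqno(24)
$$
The last term is the usual first adiabatic correction, cut off at small momenta. Our main estimate states that for regular solutions and $b=b_0,b_1,b_2$
$$
L_b\asymp N_b(\Psi),\qquad \frac{dL_b}{dt}\le-C^{-1}N_{|b'|}(\rho\Psi). \eqno(25)
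$$

In its proof $C_0$ denotes constants depending only on $K_0$. Let $Z_0=\|\Op(\sqrt{b\omega})\psi\|^2+\|\Op(\sqrt{b/\omega})\dot\psi\|^2$. Since $|\bg|\le\Lambda^{-2}$, the product rule for symbols and (20) give $|L_b-Z_0|\le(C_0\Lambda^{-2}+C\varepsilon)Z_0$. With (19) this proves the first part of (25) for large $\Lambda$ and small $\varepsilon$.

From (2) we have exactly
$$
\frac{dL_b}{dt}=\re\la\rho\psi,W_1\rho\psi\ra+\la\rho\dot\psi,W_2\rho\dot\psi\ra+\re\la\rho\dot\psi,W_3\rho\psi\ra, \eqno(26)
$$
$$
\rho W_1\rho=\partial_t(H\beta)-H\gamma,\qquad \rho W_2\rho=\dot\beta+\gamma,\qquad \rho W_3\rho=[H,\beta]+\dot\gamma.
$$
Let $\bz$ be the unit vector along $x_3$, so that $\nabla\sigma=\bz-v_0\bu$, and put
$$
\mathbf d=\frac{\bu}{\omega}-\omega\bg=\frac{\Lambda^2\bu}{\omega(\omega^2+\Lambda^2)},\qquad |\mathbf d|\le\frac{\Lambda}{2\omega^2}.
$$
We apply (17) and (18) with $\nabla\omega^2\in S(\omega)$ and $\nabla(b/\omega)\in S(hb/\omega)$. The operators $W_1,W_2,W_3$ have the following symbols, of orders $hb\omega$, $hb/\omega$ and $hb$:
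$$
\begin{aligned}
W_1:\quad&\omega\,[\,b'(1-v_0\cE\cdot\bu)+b\,\cE\cdot\mathbf d\,],\\
W_2:\quad&\omega^{-1}[\,b'(1-v_0\cE\cdot\bu)-b\,\cE\cdot\mathbf d\,],\\
W_3:\quad&2ib'(\bz\times\cB)\cdot\bu+b'(1-v_0\cE\cdot\bu)\,\bE\cdot\bg\\
&\quad+b\,[\,\dot\bE\cdot\bg/E_3+\bE\cdot(\cE\cdot\nabla_p)\bg\,].
\end{aligned}\eqno(27)
$$
The remainders carry a further factor $\varepsilon h$. By (23) they are $\varepsilon O(|b'|\omega)$, $\varepsilon O(|b'|/\omega)$ and $\varepsilon O(|b'|)$.

Now put
$$
X=\Op(\sqrt{|b'|\omega})\rho\psi,\qquad Y=\Op(\sqrt{|b'|/\omega})\rho\dot\psi,\qquad Z=\|X\|^2+\|Y\|^2. \eqno(28)
$$
After division by $|b'|\omega$, $|b'|/\omega$ and $|b'|$ respectively, the symbols (27) are of order $1$. So, by the product rule,
$$
\begin{aligned}
\frac{dL_b}{dt}={}&-Z+v_0\re\la X,\cE\cdot\Op(\bu)X\ra+v_0\re\la Y,\cE\cdot\Op(\bu)Y\ra\\
&-\re\la Y,i(\bz\times\cB)\cdot\Op(\bu)X\ra-\re\la(\bz\times\cB)\cdot\Op(\bu)Y,iX\ra+\mathcal R.
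\end{aligned}\eqno(29)
$$
Here $\mathcal R$ collects the remainders, the term with $b'\bg$, and the terms with $b\mathbf d$, $b\bg$ and $b\nabla\bg$. The last three are bounded by $C_0\Lambda b/\omega^2\le9C_0\Lambda|b'|/M$. Thus (19) and (20) give
$$
|\mathcal R|\le(C_0\Lambda^{-2}+C_0\Lambda M^{-1}+C\varepsilon)Z.
$$
By (4), $v_0|\cE|+|\cB_\perp|\le1-\kappa$ at each point. The four middle terms of (29) are therefore at most
$$
\tfrac12(1-\kappa)\big(Z+\|\Op(\bu)X\|^2+\|\Op(\bu)Y\|^2\big)\le(1-\kappa/2)Z,
$$
where we used (20) with $G^2=1+\kappa$. We choose first $\Lambda$, then $M$, then $\varepsilon$, so that $|\mathcal R|\le\kappa Z/4$. This gives $dL_b/dt\le-\kappa Z/4$, and (25) follows from (19).

Taking $b=b_0$ we get $\|\Psi\|_{t'}\le C\|\Psi\|_t$ for $t'\ge t$. The function $\psi^*(-t,x)$ solves (2) in the field $\bE(-t,x)$, $-\bB(-t,x)$, which is again admissible. This time reversal preserves the norm, the frequency sign and $j^0$. It gives the opposite inequality and proves (8). It also lets us consider only $t\to+\infty$ from now on.

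We turn to the limit of $J(t)$. Put $D_\Psi(t)=N_{h^2}(\rho\Psi)$. From (25)
$$
\int_t^\infty D_\Psi\,dt'\le CL_{b_1}(t)\le C\|\Psi\|_0^2. \eqno(30)
$$
Moreover $D_\Psi(t)\to0$. To see this, note that $D_\Psi$ is equivalent to
$$
\re\la\rho\psi,H\Op(h^2/\omega)\rho\psi\ra+\la\rho\dot\psi,\Op(h^2/\omega)\rho\dot\psi\ra.
$$
In the derivative of this expression the leading terms combine, as in (26), into $[H,\Op(h^2/\omega)]=O(1)$. The others contain $\dot\rho/\rho=O(1)$, $[H,\rho]=O(\omega)$ or the derivatives (17). So the derivative is bounded by $C\|\Psi\|_0^2$, and an integrable function with bounded derivative tends to zero.

Formulas (26) and (27) hold also for $b=1$. They then give $W_1=O(h^2\omega)$, $W_2=O(h^2/\omega)$ and $W_3=O(h^2)$. For the Hermitian form associated with $L_1$ we obtain
$$
\Big|\frac d{dt}L_1(\Phi,\Psi)\Big|\le C\,D_\Phi^{1/2}D_\Psi^{1/2}. \eqno(31)
$$
In this case $\gamma=\rho O(\omega^{-2})\rho$, and (18) gives $H\beta-\Omega=\rho O(\omega^{-1})\rho$ and $\beta-\Omega^{-1}=\Omega^{-1}\rho O(\omega^{-2})\rho$. Hence
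$$
|L_1(\Phi,\Psi)-Q(\Phi,J(t)\Psi)|\le C\|\Phi\|_0\,D_\Psi(t)^{1/2}. \eqno(32)
$$
Combining (30)--(32), we find for $t'>t$
$$
|Q(\Phi,[J(t')-J(t)]\Psi)|\le C\|\Phi\|_0\Big(\int_t^\infty D_\Psi+D_\Psi(t)+D_\Psi(t')\Big)^{1/2}.
$$
This extends to all $\Phi\in\cH$. The choice $\Phi=J(0)[J(t')-J(t)]\Psi$ shows that $J(t)\Psi$ converges for regular $\Psi$. The $J(t)$ are uniformly bounded by (8), so they converge strongly. The limit inherits the relation $J^2=1$, the symmetry with respect to $Q$, and $Q(\Psi,J\Psi)\asymp\|\Psi\|_0^2$. Statement I is proved.

Orthonormal bases in the subspaces (9) form complete in- and out-sets. The projections of $\cH_+^{\rm in}$ on $\cH_+^{\rm out}$ and $\cH_-^{\rm out}$ are bounded operators $c_1,c_2$ with $c_1^\dagger c_1-c_2^\dagger c_2=1$. They replace the Bogoliubov coefficients of [4]. In particular, the mean number of particles created in any one state has a bound independent of the extent and duration of the field.

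Two further estimates will be needed. From (30)--(32)
$$
|n_+^{\rm out}+n_-^{\rm out}-L_1(t)|\le CL_{b_1}(t). \eqno(33)
$$
Next suppose that $E_3\ge E_*$ on the support of a regular solution for $0\le t\le T$. On every cell in (13) which meets this support, $\sqrt{E_*}/\rho$ and its derivatives are bounded. Hence $E_*N_a(\Psi)\le CN_a(\rho\Psi)$. By (23), (25) and the Cauchy-Schwarz inequality,
$$
N_{b_1}^2\le CN_{|b_1'|}N_{b_2},\qquad N_{b_2}(t)\le CN_{b_2}(0)\le C\|\Psi\|_*^2.
$$
So $dL_{b_1}/dt\le-C^{-1}E_*L_{b_1}^2/\|\Psi\|_*^2$, and integration gives
$$
L_{b_1}(T)\le\frac{C\|\Psi\|_*^2}{E_*T}. \eqno(34)
$$

We note that slow variation alone would not give (8). Take the rotating field with $\mathbf A=a(\cos\nu t,\sin\nu t,0)$, which has constant $|\bE|$ and arbitrarily small $\nu$. The mode with canonical momentum $k$ obeys
$$
\ddot\psi+[1+k^2+a^2-2ak_\perp\cos(\nu t-\alpha)]\psi=0.
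$$
For $k_\perp\ne0$ all the instability intervals of this Mathieu equation have positive length [19], and by varying $k_3$ we enter infinitely many of them. So some wave packets grow exponentially, and the restriction on the direction of $\bE$ cannot be dropped.

\section{Stationary and light-front classifications}

In this Section $\inf E_3>0$. By (34), (8) and density, $N_{b_1}(\Psi)\to0$ as $t\to+\infty$ for every $\Psi\in\cH$. This is the wave counterpart of $\sigma\to+\infty$ in (1). In particular $N_h\to0$.

Let $\Psi\in\cH_\pm^{\rm out}$. Let $g(x)$ run over a family of real functions which are uniformly bounded together with each derivative. Below, $o(1)$ refers to $t\to+\infty$ and is uniform over such a family. By statement I, $i\dot\psi=\pm\Omega\psi+o(1)$ in the norm with weight $\omega^{-1/2}$. Taylor's formula gives $[\Omega,g]=O(h\omega)$, which is negligible because $N_h\to0$. Hence
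$$
\int g^2j^0d^3x=\pm2\la g\psi,\Omega g\psi\ra+o(1),\qquad \int g^2\,\mathbf j\,d^3x=2\la g\psi,\Pi g\psi\ra. \eqno(35)
$$
For any weight $a\le C\omega$ we have $\Op(a)=\Op(\sqrt a)^2+O(h\omega)$, with amplitudes of polynomial growth. So $\la g\psi,\Op(a)g\psi\ra\ge-o(1)$. We use this for $a=\omega-\mathbf n\cdot p$ with $|\mathbf n|<1$, and for $a=1/h=\sigma+\mu$. Since $\mu\le C\omega b_1$, the operator $\Op(\mu)$ contributes $o(1)$. For $G=g^2$ we obtain
$$
\int G\,(\pm j^0-\mathbf n\cdot\mathbf j)\,d^3x\ge-o(1),\qquad \int G\,(j_3\mp v_0j^0)\,d^3x\ge-o(1). \eqno(36)
$$
Taking $g=(G+\eta)^{1/2}$ and then $\eta\to0$, we extend (36) to every family of functions $G\ge0$ with the same uniform bounds.

Fix $0<v'<v_0$. Let $k(\xi)$ be smooth and nonincreasing, equal to $1$ for $\xi\le v'-v_0$ and to $0$ for $\xi\ge(v'-v_0)/2$. Put
$$
I(t)=\pm\int k\Big(\frac{\pm x_3-v_0t}{T}\Big)j^0\,d^3x.
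$$
Current conservation and (36) give, uniformly in $T\ge1$,
$$
\frac{dI}{dt}=\frac1T\int k'\,(j_3\mp v_0j^0)\,d^3x\le\frac{o(1)}T.
$$
Also $I(0)\to0$ as $T\to\infty$, since the support of $k(\pm x_3/T)$ recedes to infinity. Therefore $\limsup I(T)\le0$. If $g$ is supported in $\pm x_3\le v'T$, then $G=Ck-g^2\ge0$ at $t=T$. The first inequality in (36) with $\mathbf n=0$, together with (35), gives $\la g\psi,\Omega g\psi\ra\to0$. Since $ig\dot\psi=\pm\Omega g\psi+o(1)$, we conclude that
$$
\|g_t\Psi\|_t\to0\qquad\text{if }\ \Psi\in\cH_\pm^{\rm out},\quad \operatorname{supp}g_t\subset\{\pm x_3\le v'|t|\}. \eqno(37)
$$
By time reversal the same holds for $\cH_\pm^{\rm in}$ as $t\to-\infty$.

For a general $\Psi=\Psi_++\Psi_-$, (37) shows that $\theta\Psi_-$ and $(1-\theta)\Psi_+$ tend to zero. So $Q(\Psi,\theta\Psi)\to Q(\Psi,\Psi_+)=n_+$. Since $Q(\Psi,\Psi)=n_+-n_-$, this proves (10).

Now we compare Lorentz frames. The regular solutions and the form $Q$ are the same in every frame. For a regular solution the rescaled currents $T^3j^\mu(Tt,Tx)$ are bounded as distributions, by (8). Let $j_\infty$ be their limit along some sequence $T\to\infty$. It is conserved and supported in $|x|\le|t|$.

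For $t>0$, by (37), $j_\infty$ consists of two parts with disjoint supports, lying in $x_3\ge v_0t$ and $x_3\le-v_0t$. By (36) the first is a future-directed vector measure and the second is past-directed. By (10) their charges are $n_+^{\rm out}$ and $-n_-^{\rm out}$. Such a decomposition is unique and does not refer to a frame. The charge of a conserved current supported in the forward cone does not depend on the frame either. So the forms $n_\pm^{\rm out}$ agree in any two frames in which our assumptions hold, and likewise $n_\pm^{\rm in}$. These forms determine the completion $\cH$ and the operators $J^{\rm in}$, $J^{\rm out}$. Statement II is proved.

The stationary sets are labelled by the waves present far along the coordinate $x_s=x_3-st$, see [3,4]. Let $|s|<v_0$, and consider the charge beyond the plane $x_s=\ell$,
$$
q(t)=\int\theta(x_s-\ell)\,j^0\,d^3x.
$$
By (37), $q(-\infty)=n_+^{\rm in}$ and $q(+\infty)=n_+^{\rm out}$, while $q(0)\to0$ as $\ell\to+\infty$. Thus $n_+^{\rm in}$ is the charge that enters through a remote plane on the particle side before $t=0$, and $n_+^{\rm out}$ is the charge that leaves through it afterwards. On the antiparticle side, $\ell\to-\infty$, we get $-n_-^{\rm in}$ and $-n_-^{\rm out}$ in the same way. Each subspace is therefore characterized by the absence of one wave:
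\begin{center}
\begin{tabular}{c|l}
$\cH_+^{\rm in}$ & no incoming wave on the antiparticle side\\
$\cH_-^{\rm in}$ & no incoming wave on the particle side\\
$\cH_+^{\rm out}$ & no outgoing wave on the antiparticle side\\
$\cH_-^{\rm out}$ & no outgoing wave on the particle side
\end{tabular}
\end{center}
This is the rule which was argued in [2,3] from the motion of wave packets in static fields. A solution with only an incoming wave on the particle side, regarded as an in-particle in [1], belongs to $\cH_-^{\rm out}$.

The light-front solutions ${}_+\psi_{p^-}$ and ${}^-\psi_{p^-}$ of [4] vanish on one side of a light front. The force in [4] points along $-x_3$, so the variable $x^-$ used there is our $t+x_3$. By (10), any $\Psi\in\cH$ vanishing for $t+x_3<{\rm const}$ lies in $\cH_+^{\rm in}$, and any $\Psi\in\cH$ vanishing for $t+x_3>{\rm const}$ lies in $\cH_-^{\rm out}$. These are the labels assigned in [4].

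For longitudinal fields more is true. Here $\Op(f)=f(\Pi)$, and
$$
0\le\omega-p_3\le1+|p_\perp|+C\omega b_1.
$$
Take $\mathbf A=A_3(t,x_3)\bz$. For a regular solution $\nabla_\perp\psi$ is again a solution, so $\|\nabla_\perp\psi\|$ is bounded, whereas $\|\psi\|^2\le3N_h\to0$. Hence $\la g\psi,(\Omega-\Pi_3)g\psi\ra\to0$, and by density this holds on $\cH$. So (36) and (37) are valid with $v_0$ replaced by $1$, and the stationary rule holds for all $|s|<1$. Together with the finite speed of propagation this gives, for $t\ne0$,
$$
\lim_{T\to\infty}T^3j^0(Tt,Tx)=n_+\,\delta(x-|t|\bz)-n_-\,\delta(x+|t|\bz), \eqno(38)
$$
with the in-numbers for $t<0$ and the out-numbers for $t>0$.

On a large scale the charge thus moves along four light rays. Each of the four open half-spaces $t\pm x_3>0$, $t\pm x_3<0$ contains exactly one of them. So the light-front rule becomes necessary and sufficient when stated for the limit (38). For example, $\Psi\in\cH_+^{\rm in}$ if and only if this limit vanishes for $t+x_3<0$.

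A constant field is longitudinal and is admissible in every frame moving along $x_3$. The agreement of the $p_v$-, $p^-$- and $p_s$-classifications found in [4] is the corresponding special case.

\section{Switching of the field}

By time reversal it suffices to prove statement III for the out-numbers. The truncated cone $0\le t\le T$, $|x|\le R+t$ is convex, so the two potentials differ there by a gauge transformation. The two solutions are supported in this cone and agree up to the same transformation. Since the paths in (6) are straight, the gauge-invariant quantity $L_1(T)$ involves only the solution and the field in the ball $|x|\le R+T$ at time $T$. It is therefore the same for both fields, and so is $Q=n_+-n_-$. Applying (33) and (34) to each field gives (11).

The same argument treats fields that agree only in a limit. Let admissible fields, with common constants, converge to an admissible field with $E_3\ge E_*>0$. We assume convergence with all derivatives on compact sets, and choose potentials that converge likewise. For fixed smooth compactly supported data and fixed $T$, the values of $L_1(T)$ converge. Far enough along the sequence $E_3\ge E_*/2$ in the cone, so the error in (33) is at most $C\|\Psi\|_*^2/(E_*T)$. Since $T$ is arbitrary, the numbers $n_\pm^{\rm out}$ converge to those of the limiting field, and so do $n_\pm^{\rm in}$.

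The two Wightman functions of the in-vacuum, smeared with a test function, are the numbers $n_\pm^{\rm in}$ of the regular solution obtained by applying the commutator function to it. So the in-vacua converge locally, and the same is true of the out-vacua. For example, the fields
$$
\frac{E}{\cosh^2\eta(t-vx_3)},\qquad \frac{E}{\cosh^2\eta(x_3-st)},\qquad \frac{E}{\cosh^2\eta t\,\cosh^2\eta x_3},\qquad |v|,|s|\le1,
$$
are admissible for small $\eta$. As $\eta\to0$ they all yield the in- and out-vacua of [4], as does every other admissible regularization of the constant field.

\section{Conclusion}

The equivalence of the classifications rests on the one-way acceleration of the charges and needs neither symmetry nor exact solutions. Every admissible field has complete in- and out-sets. When $E_3$ is bounded away from zero, their labels are fixed by the side on which the charge arrives or leaves, and they do not depend on an admissible switching of the field. We have not computed the largest allowed $\varepsilon$, and fields with sharp edges are not covered.

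\section*{References}
\begin{enumerate}
\item A.Hansen, F.Ravndal, Physica Scripta {\bf 23}, 1036 (1981).
\item A.I.Nikishov, Tr. Fiz. Inst. Akad. Nauk SSSR {\bf 111}, 152 (1979).
\item A.I.Nikishov, hep-th/0111137.
\item A.I.Nikishov, {\sl Equivalent sets of solutions of the Klein-Gordon equation with a constant electric field}, hep-ph/0202024.
\item N.B.Narozhny, A.I.Nikishov, Teor. Mat. Fiz. {\bf 26}, 16 (1976).
\item K.Veseli\'c, J. Operator Theory {\bf 25}, 319 (1991).
\item M.Kawamoto, arXiv:1705.09514.
\item A.Bachelot, J. Math. Pures Appl. {\bf 83}, 1179 (2004).
\item S.P.Gavrilov, D.M.Gitman, Phys. Rev. D {\bf 93}, 045002 (2016); arXiv:1506.01156.
\item E.T.Akhmedov, D.V.Diakonov, V.I.Lapushkin, D.I.Sadekov, arXiv:2512.24770.
\item J.Derezi\'nski, D.Siemssen, arXiv:1709.03911.
\item C.G\'erard, M.Wrochna, arXiv:1609.00190.
\item J.Garriga, S.Kanno, M.Sasaki, J.Soda, A.Vilenkin, arXiv:1208.1335.
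\item T.C.Adorno, S.P.Gavrilov, D.M.Gitman, arXiv:1512.01288.
\item A.I.Breev, S.P.Gavrilov, D.M.Gitman, Eur. Phys. J. C {\bf 83}, 108 (2023).
\item T.Kato, Math. Ann. {\bf 162}, 258 (1966); Studia Math. {\bf 31}, 535 (1968).
\item J.E.Avron, I.W.Herbst, Commun. Math. Phys. {\bf 52}, 239 (1977).
\item M.M\u antoiu, R.Purice, J. Math. Phys. {\bf 45}, 1394 (2004); V.Iftimie, M.M\u antoiu, R.Purice, Publ. RIMS {\bf 43}, 585 (2007).
\item E.L.Ince, Proc. Cambridge Philos. Soc. {\bf 21}, 117 (1922).
\end{enumerate}
\end{document}
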